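\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\conv}{conv}

\title[Tolerance bounds for colorful Tverberg partitions]{A short proof of the tolerance bounds for colorful Tverberg partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $N$ color classes of $r$ points each in $\rr^d$, Sarkar and Sober\'on bounded the number of classes that can be deleted from a well-chosen colorful partition before the convex hulls of its parts lose their common point. We give a short proof of their bounds, with the same constants, using only separation, Helly's theorem and Hoeffding's inequality. The proof treats $r\le d+1$ and $r>d+1$ together, and it determines the best tolerance of each configuration up to $O(\sqrt{N\ln N})$. It also shows that their bound for $r>d+1$ is asymptotically optimal, which they left as a question.
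\end{abstract}

\section{Introduction}

A large enough set of points in $\rr^d$ can be divided into parts whose convex hulls share a point. Such a division is called a \textit{Tverberg partition}, after the following result.

\begin{theoremp}[Tverberg 1966 \cite{Tve66}]
Every set of $(r-1)(d+1)+1$ points in $\rr^d$ has a Tverberg partition into $r$ parts.
\end{theoremp}

Two of its variations meet in this note. In the colorful one, proposed by B\'ar\'any and Larman \cite{BL92}, the points come in color classes of size $r$. The partition must be \textit{colorful}, meaning that each part receives one point from each class. In the variation with tolerance, which goes back to Larman \cite{Lar72}, the hulls must still meet after some points are deleted. Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado \cite{GRR17} proved that $N$ points can be partitioned so as to withstand $N/r-o(N)$ deletions.

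Sober\'on \cite{Sob18} combined the two by deleting whole color classes. We say that a deletion \textit{breaks} a partition if the hulls of what remains of the parts have no common point. Let $p_r$ be the proportion of permutations of $r$ elements that have a fixed point.

\begin{theoremp}[Sober\'on 2018 \cite{Sob18}]
For fixed $r$ and $d$, any $N$ color classes of size $r$ in $\rr^d$ have a colorful partition that cannot be broken by deleting $p_rN-O(\sqrt{N\ln N})$ classes.
\end{theoremp}

Sarkar and Sober\'on \cite{SS22} showed that $p_r$ is optimal for $r\le d+1$, replaced it by a constant $q(r,d)$ for $r>d+1$, and described how the tolerance depends on the position of the points. To state their results, fix integers $r\ge2$ and $d,N\ge1$, and color classes $X_1,\dots,X_N$ of $r$ points each in $\rr^d$.

\begin{definition}
A \textbf{separator} is a tuple $\cH=(H_1,\dots,H_r)$ of open half-spaces with empty intersection. An ordering $(x_1,\dots,x_r)$ of a class $X$ \textbf{fits} $\cH$ if $x_i\in H_i$ for all $i$. Let $w(X,\cH)$ be the proportion of the $r!$ orderings of $X$ that fit $\cH$. We say that $\cH$ \textbf{splits} $X$ if $w(X,\cH)>0$. Set
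\[
f=\max_{\cH}\,\bigl|\{c: \cH\text{ splits }X_c\}\bigr|,
\qquad
\lambda=\sqrt{\frac{(d+1)(r-1)f\ln(Nr^2)}{2}}.
\]
\end{definition}

By Hall's theorem, $f$ is the parameter $f(N)$ of \cite{SS22}.

\begin{definition}
Divide an $r$-element set into blocks $S_1,\dots,S_m$ of sizes $a_1,\dots,a_m\ge0$, where $2\le m\le r$. Let $\rho(a_1,\dots,a_m)$ be the probability that a uniformly random ordering $(x_1,\dots,x_r)$ of the set has $x_i\notin S_i$ for all $i\le m$. The sizes are \textbf{balanced} if any two differ by at most one. Put $k=\min\{r,d+1\}$, and let $q=q(r,d)=1-\rho(a_1,\dots,a_k)$ for balanced sizes $a_1,\dots,a_k$.
\end{definition}

For $r\le d+1$ the blocks are singletons and $q=p_r$. For $r>d+1$ this is the constant $q(r,d)$ of \cite{SS22}. We will see that always $q\ge p_r$.

\begin{theorem}[Sarkar, Sober\'on 2022 \cite{SS22}]\label{thm:SS}
With the notation above, the following hold.
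\begin{enumerate}
\item[(a)] Some colorful partition cannot be broken by deleting $t$ classes, for any $t\le N-(1-q)f-\lambda-1$.
\item[(b)] Every colorful partition can be broken by deleting at most $N-f/r!$ classes.
\item[(c)] If $r\le d+1$, the classes can be placed so that every colorful partition can be broken by deleting at most $p_rN$ of them.
\end{enumerate}
\end{theorem}

This collects Theorems 1.3, 4.1 and 5.6 of \cite{SS22}, numbered as in the arXiv version. Their Theorem 1.4 is the case $r=2$. Their Theorem 5.5 and Sober\'on's theorem follow from (a) because $f\le N$.

We derive all three parts from one two-sided estimate. Let $b(\cA)$ be the largest number of classes that can remain when a colorful partition $\cA$ is broken. Thus $\cA$ can be broken by deleting $N-b(\cA)$ classes, and no fewer.

\begin{theorem}\label{thm:main}
Let $\mu=\max_{\cH}\sum_{c=1}^N w(X_c,\cH)$, where $\cH$ ranges over all separators. Every colorful partition $\cA$ has $b(\cA)\ge\mu$, and some colorful partition has $b(\cA)<\mu+\lambda$.
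\end{theorem}

The first half is proved in Section \ref{sec:upper}. It gives part (c) without the restriction on $r$, and so answers the question that closes \cite{SS22}.

\begin{theorem}\label{thm:sharp}
For all $r\ge2$ and $d,N\ge1$, the classes can be placed so that every colorful partition can be broken by deleting at most $q(r,d)N$ of them.
\end{theorem}

The second half is proved in Sections \ref{sec:prelim} and \ref{sec:random}. Parts (a) and (b) then reduce to $f/r!\le\mu\le(1-q)f$, which we check in Section \ref{sec:q}.

Several ingredients come from earlier work. Taking a random partition and applying Hoeffding's inequality with a union bound is Sober\'on's method \cite{Sob18}. Relabeling the half-spaces at random, and using Helly's theorem to reach $q(r,d)$, are ideas of \cite{SS22}. The simplification lies in two other steps.

First, the proof in \cite{SS22} lifts each class to a block of $r^2$ tensors by Sarkaria's construction \cite{Sar92}, counts the cells of a hyperplane arrangement, and projects half-spaces back to $\rr^d$. We replace all of this by Lemma \ref{lem:few}, which records a broken partition by the shortest solution of a linear system. The unknowns of this system form the dual of Sarkaria's space, but we need only their number. That an optimum is determined by few constraints is a standard principle of linear programming \cite{Ame94,Cla95}. Second, the earlier proof rests on two lemmas about permutations, one in \cite{Sob18} for $p_r$ and one in \cite{SS22} for $q(r,d)$, each proved by constructing a bijection. We keep their strategy of evening out the blocks, but obtain both lemmas from the single identity \eqref{eq:balance}.

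Separators in $\rr^d$ were recently used without any lifting by Keller and Smorodinsky \cite{KS26}, for colorful partitions without tolerance, and by Lopez and Sober\'on \cite{LS26}, for tolerance without colors. Counting the traces of the half-spaces one at a time, as in \cite{KS26}, leaves on the order of $N^{dr}$ separators to check. For $r\le d$ this is too many to give the stated value of $\lambda$.

\section{Optimal bounds for every $r$ and $d$}\label{sec:upper}

The upper bounds on the tolerance need only an average, so we start with them. A colorful partition $\cA$ amounts to an ordering $(x_{c,1},\dots,x_{c,r})$ of each class $X_c$, the $i$-th part being $\{x_{1,i},\dots,x_{N,i}\}$.

\begin{proof}[Proof of the first half of Theorem \ref{thm:main}]
Fix $\cA$ and a separator $\cH$ attaining $\mu$. Choose a uniformly random permutation $\sigma$ of $\{1,\dots,r\}$, and keep only the classes for which $(x_{c,\sigma(1)},\dots,x_{c,\sigma(r)})$ fits $\cH$. What remains of part $\sigma(i)$ lies in $H_i$, so $\cA$ is broken. The class $X_c$ is kept with probability $w(X_c,\cH)$. Hence some $\sigma$ keeps at least $\mu$ classes.
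\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $k\le d+1$, there are points $v_1,\dots,v_k\in\rr^d$ and affine functions $\beta_1,\dots,\beta_k$ with $\sum_i\beta_i=1$ and $\beta_i(v_j)=\delta_{ij}$. The half-spaces $H_i=\{\beta_i<1/k\}$ have empty intersection, and a point close to $v_j$ lies in $H_i$ exactly when $i\ne j$.

Let every class have $a_j$ points close to $v_j$, where $a_1,\dots,a_k$ are balanced sizes. For $k<i\le r$, let $H_i$ be an open half-space containing all the points. Then $w(X_c,\cH)=\rho(a_1,\dots,a_k)=1-q$ for every $c$. Therefore $b(\cA)\ge\mu\ge(1-q)N$ for every $\cA$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We use three classical facts; see \cite{Mat02} for the first two and \cite{Hoe63} for the third.
\begin{itemize}
\item \textit{Separation.} If a compact convex set misses a linear subspace, some linear functional vanishes on the subspace and is positive on the set.
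\item \textit{Helly's theorem.} If finitely many convex sets in $\rr^n$ have empty intersection, then some $n+1$ or fewer of them do.
\item \textit{Hoeffding's inequality.} If $Y$ is a sum of at most $m$ independent indicator variables and $u>0$, then $\PP(Y\ge\mathbb{E}Y+u)\le e^{-2u^2/m}$.
\end{itemize}

The next lemma says that a short list of separators accounts for every broken partition.

\begin{lemma}\label{lem:few}
Let $P\subset\rr^d$ be finite and nonempty, and let $n=(r-1)(d+1)$. There is a set $\cW$ of fewer than $(r|P|)^n$ separators with the following property. If $A_1,\dots,A_r\subseteq P$ are nonempty and their convex hulls have no common point, then some $(H_1,\dots,H_r)\in\cW$ has $A_i\subset H_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $V$ be the space of tuples $\ell=(\ell_1,\dots,\ell_r)$ of affine functions on $\rr^d$ with $\sum_i\ell_i=0$. It has dimension $n$, and we fix a Euclidean norm on it. Given $A_1,\dots,A_r$, consider the following system in the unknown $\ell\in V$:
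\begin{equation}\label{eq:system}
\ell_i(x)\ge1\qquad(1\le i\le r,\ x\in A_i).
\end{equation}

\textit{The system has a solution.} The product $\conv A_1\times\dots\times\conv A_r$ misses the diagonal of $(\rr^d)^r$. By separation, there are linear functions $u_1,\dots,u_r$ on $\rr^d$ with sum $0$ whose minima $m_i=\min_{A_i}u_i$ have positive sum. Scale them so that $\sum_i m_i=r$, and take $\ell_i=u_i-m_i+1$.

\textit{Its shortest solution is determined by at most $n$ inequalities.} The solutions form a closed convex set that avoids $0$, so there is a unique shortest solution $\ell^*\neq0$. Apply Helly's theorem in $V$ to the open ball $\{\|\ell\|<\|\ell^*\|\}$ and the convex sets defined by the individual inequalities. Some $n+1$ or fewer of these have empty intersection, and the ball is among them because \eqref{eq:system} is solvable. So $\ell^*$ is also the unique shortest solution of a nonempty subsystem of at most $n$ inequalities.

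As $A_1,\dots,A_r$ vary, only $r|P|$ different inequalities can occur. Each such subsystem can be listed as an $n$-tuple with repetitions, and since $n\ge2$ some have several listings. Hence there are fewer than $(r|P|)^n$ possibilities for $\ell^*$. For each one, put in $\cW$ the tuple of sets $H_i=\{\ell_i^*>0\}$. These contain the sets $A_i$, and they have empty intersection because $\sum_i\ell^*_i=0$. Each $H_i$ is an open half-space or all of $\rr^d$. In the latter case, replace it by an open half-space containing $P$.
\end{proof}

In particular, $f\ge1$, because the points of a class are distinct. The value of $f$ would also be the same with closed half-spaces: the lemma replaces closed half-spaces by open ones, and open ones can be shrunk slightly to closed ones.

\section{Bounds for $t$ in terms of $\mu$}\label{sec:random}

\begin{proof}[Proof of the second half of Theorem \ref{thm:main}]
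Take $\cW$ from Lemma \ref{lem:few} with $P=X_1\cup\dots\cup X_N$, so that $|\cW|<(Nr^2)^n$. Order the classes independently and uniformly at random, and let $\cA$ be the resulting colorful partition.

For $\cH\in\cW$, let $Y_\cH$ be the number of classes whose ordering fits $\cH$. Only the classes split by $\cH$ can contribute, so $Y_\cH$ is a sum of at most $f$ independent indicators. Its mean is $\sum_c w(X_c,\cH)\le\mu$. Hoeffding's inequality gives
\[
\PP(Y_\cH\ge\mu+\lambda)\le e^{-2\lambda^2/f}=(Nr^2)^{-n}.
\]
So for some outcome, $Y_\cH<\mu+\lambda$ holds for all $\cH\in\cW$. Suppose that this $\cA$ is broken and some classes remain. By Lemma \ref{lem:few}, their orderings all fit one $\cH\in\cW$, so there are fewer than $\mu+\lambda$ of them.
\end{proof}

\section{Bounds for $t$ in terms of $q(r,d)$}\label{sec:q}

It remains to bound $w(X,\cH)$ for a single class.

\begin{lemma}\label{lem:balance}
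For fixed $m$ and $r$, the value $\rho(a_1,\dots,a_m)$ is largest for balanced sizes.
\end{lemma}

\begin{proof}
The function $\rho$ is symmetric, so for unbalanced sizes we may assume $a_1\ge a_2+2$. Let $S=S_1\cup S_2$ and $s=|S|$. Let $E_j$ be the event that $x_i\notin S_i$ for $3\le i\le m$ and exactly $j$ of $x_1,x_2$ lie in $S$. These events do not depend on how $S$ is divided into $S_1$ and $S_2$. They are preserved by exchanging $x_1$ with $x_2$, and by permuting the elements of $S$.

The remaining requirement is that $x_1\notin S_1$ and $x_2\notin S_2$. On $E_0$ it always holds. On $E_1$ it holds for exactly one of the two orders of $x_1,x_2$. On $E_2$, the pair $(x_1,x_2)$ is uniform among ordered pairs of distinct elements of $S$, and it must lie in $S_2\times S_1$. Thus
\begin{equation}\label{eq:balance}
\rho(a_1,\dots,a_m)=\PP(E_0)+\frac12\,\PP(E_1)+\frac{a_1a_2}{s(s-1)}\,\PP(E_2).
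\end{equation}
Moving an element from $S_1$ to $S_2$ increases $a_1a_2$, so it does not decrease $\rho$. It decreases $\sum_i a_i^2$, so finitely many such moves lead to balanced sizes.
\end{proof}

Taking $m=r$ gives $1-q=\rho(a_1,\dots,a_k,0,\dots,0)\le\rho(1,\dots,1)=1-p_r$. Hence $q\ge p_r$, as promised.

\begin{proof}[Proof of Theorem \ref{thm:SS}]
Suppose that $\cH$ splits a class $X$. By Helly's theorem, some $k$ of the half-spaces have empty intersection, say $H_1,\dots,H_k$. Assign each point of $X$ to a block $S_i$, with $i\le k$, such that the point lies outside $H_i$. An ordering that fits $\cH$ has $x_i\notin S_i$ for all $i\le k$, so Lemma \ref{lem:balance} gives $w(X,\cH)\le1-q$. Also $w(X,\cH)\ge1/r!$, since at least one ordering fits. Summing over the classes that are split and maximizing over $\cH$, we obtain
\[
\frac{f}{r!}\le\mu\le(1-q)f.
\]
Parts (a) and (b) now follow from Theorem \ref{thm:main}, and the term $-1$ in (a) can even be dropped. Part (c) is the case $r\le d+1$ of Theorem \ref{thm:sharp}.
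\end{proof}

\begin{remark}
Lemma \ref{lem:few} shows that $b(\cA)\le f$, so $f/r!\le b(\cA)\le f$ for every colorful partition. For fixed $r$, this recovers the characterization in \cite{SS22}: tolerance $N-o(N)$ is attainable if and only if $f=o(N)$. In that case every colorful partition attains it.
\end{remark}

\begin{remark}
It is stated in \cite{SS22} that $q(r,d)>p_r$ whenever $r>d+1$. This holds with one exception. When we balance $(a_1,\dots,a_k,0,\dots,0)$, the last move goes from $(2,0,1,\dots,1)$ to $(1,\dots,1)$, up to order. By \eqref{eq:balance} it raises $\rho$ by $\PP(E_2)/2$, which is positive exactly when $r-2$ elements admit a derangement. Hence $q(r,d)>p_r$ if $r>d+1$ and $r\ge4$. For $r=3$ and $d=1$ this is the only move, and $q(3,1)=p_3=2/3$.
\end{remark}

Theorems \ref{thm:SS} and \ref{thm:sharp} give the leading term of the tolerance for all $r$ and $d$. For uncolored points, Lopez and Sober\'on \cite{LS26} also found the order of the second term, which suggests the following problem.

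\begin{question}
Fix $r,d\ge2$. Does every configuration have a colorful partition with $b(\cA)\le\mu+O(N^{1/2-1/(2d)})$?
\end{question}

\end{document}
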